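\documentclass[aps,pre,preprint,secnumarabic]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Noise-Intensity Fluctuation beyond Adiabatic Elimination:\\
Exact Threshold and End Point of the Bimodal-to-Trimodal Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the quartic bistable Langevin model with linear multiplicative noise whose amplitude is an Ornstein--Uhlenbeck process with nonzero mean and relaxation rate $\gamma$. Hasegawa and Arita found a bimodal-to-trimodal transition in this model, using a higher-order Fokker--Planck equation (HFPE) for $\gamma\gg1$ and simulations. We analyze the transition without approximation for all $\gamma>0$. We prove that (a) the central peak appears at a threshold given by an algebraic equation; (b) the side peaks survive this threshold if $\gamma<\gamma_*$, whereas the innermost ones merge at the origin if $\gamma>\gamma_*$, where $\gamma_*$ is the unique root of an explicit equation; and (c) slow fluctuations can produce at least five peaks. The transition has a continuously varying critical exponent. It is governed by a term of the stationary distribution whose sign, for $\gamma<\gamma_*$, is opposite to that given by the HFPE.
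\end{abstract}

\maketitle

\section{Introduction}

Multiplicative noise can change the number of peaks of a stationary distribution \cite{HL}. A standard example is $\dot x=x-x^3+x\xi(t)$, where $\xi$ is white Gaussian noise of intensity $Q$. In the Stratonovich interpretation, $|x|$ has the stationary density \cite{SB}
\begin{equation}
p_Q(x)=\frac{2\,x^{1/Q-1}e^{-x^2/(2Q)}}{(2Q)^{1/(2Q)}\Gamma(1/(2Q))}.\label{eq:white}
\end{equation}
As $Q$ increases to $1$, the peaks at $\pm\sqrt{1-Q}$ move to the origin and merge.

Hasegawa and Arita \cite{HA} replaced the white noise by \emph{stochastic intensity noise} (SIN):
\begin{equation}
\frac{dx}{dt}=x-x^3+xs\,\xi_x(t),\qquad
\frac{ds}{dt}=-\gamma(s-\alpha)+\sqrt\gamma\,\xi_s(t).\label{eq:model}
\end{equation}
Here $\xi_x$ and $\xi_s$ are independent white Gaussian noises with correlations $2D_x\delta(t-t')$ and $2D_s\delta(t-t')$. For general drift and multiplicative terms, they eliminated $s$ to $O(\gamma^{-1})$ and solved the resulting higher-order Fokker--Planck equation (HFPE) to first order. Their principal finding was that Eq.~(\ref{eq:model}) can have a trimodal stationary distribution. The evidence was the first-order formula and simulations at selected parameters. Their subsequent work reached smaller $\gamma$ numerically, for additive noise \cite{HA2}.

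The same kind of noise appears in the Stein--Stein volatility model \cite{SS} and in diffusing-diffusivity models \cite{CSMS,LSCW}, where free motion and harmonic confinement have been solved. For the cubic drift with colored Gaussian noise, the divergence of the density at the origin has been studied by cumulant expansion \cite{AMP}.

The closest rigorous results concern exponential functionals, since $x^{-2}$ is one. Their leading power-law tail is the subject of Kesten--Goldie theory \cite{Kesten,Goldie}, which extends to Markov-modulated processes \cite{Collamore,AW}. Expansions of densities from the poles of a Mellin transform are known for L\'evy processes \cite{KPS} and for a two-state modulation \cite{KKPW}. We use this Mellin method, and our equation for the leading exponent is the usual Kesten--Goldie condition. The leading term, however, cannot distinguish a unimodal density from a trimodal one. For that we need the position and \emph{sign} of the next term. To our knowledge these have not been determined for SIN, and the trimodal transition has not been proved.

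In the present paper we obtain three results for Eq.~(\ref{eq:model}) with $\alpha\ne0$. (a) We find the exact power law of the density at the origin, and hence the threshold for a central peak. (b) We determine the sign of the next term along the whole threshold. It changes exactly once, at a rate $\gamma_*>6$ that depends only on $\alpha^2/D_s$. For every $\gamma<\gamma_*$, the central peak appears between side peaks that are still present. This is our main result. (c) We show that at least five peaks can occur.

Section~\ref{sec:model} gives a representation of the stationary state. In Sec.~\ref{sec:elim} we replace adiabatic elimination by an exact recursion. Sections~\ref{sec:stat} and \ref{sec:trans} establish (a) and (b). In Sec.~\ref{sec:disc} we compare with the HFPE and establish (c), and Sec.~\ref{sec:concl} concludes. Three technical steps are proved in the Appendices.

\section{The Model\label{sec:model}}

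We interpret Eq.~(\ref{eq:model}) in the Stratonovich sense and take $\alpha>0$ without loss of generality. Put
\[
\sigma=\frac{s}{\sqrt{D_s}},\qquad \mu=\frac{\alpha}{\sqrt{D_s}},\qquad D=D_xD_s,\qquad a=\frac{4D}{\gamma}.
\]
The stationary process $\sigma_t$ is Gaussian, with mean $\mu$ and covariance $e^{-\gamma|t-t'|}$. The constants of Ref.~\cite{HA} are $Q=D(1+\mu^2)$ and $R=D^2(1+4\mu^2)$.

The origin and the two half-lines are invariant. We discard the point mass at the origin and write $P(x)$, $x>0$, for the stationary density of $|x|$. A \emph{peak} is a local maximum of the symmetric density $P(|x|)/2$, or its divergence at the origin.

As is well known (see, e.g., Ref.~\cite{AMP}), $y=x^{-2}$ obeys a linear equation, $\dot y=2-2(1+s\xi_x)y$. The time average of $s\xi_x$ vanishes almost surely, so the initial value of $y$ is forgotten. We solve this equation and reverse time, using the reversibility of $\sigma$. The stationary law of $(|x|,\sigma)$ is then unique and equals that of $(X,\sigma_0)$, where
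\begin{equation}
X=I^{-1/2},\qquad I=2\int_0^\infty e^{-2t-2W(\tau_t)}dt,\qquad \tau_t=2D\int_0^t\sigma_{t'}^2\,dt'.\label{eq:rep}
\end{equation}
Here $W$ is a standard Brownian motion independent of $\sigma$.

\section{Exact Elimination of the Intensity Variable\label{sec:elim}}

Let $\mathcal H$ be the $L^2$ space of the law of $\sigma_0$, with inner product $(\cdot,\cdot)$. For $\mathrm{Re}\,q\le0$ define
\[
u(q)=\E[X^{-q}\mid\sigma_0],\qquad M(q)=(1,u(q))=\E[X^{-q}].
\]
Appendix~\ref{app:decay} shows that $X$ has all positive moments, so $u$ is a holomorphic $\mathcal H$-valued function for $\mathrm{Re}\,q<0$. It also shows that $u$ is continuous in $(q,D)$ and that, for every $N$,
\begin{equation}
\|u(q)\|\le C_N|q|^{-N}\qquad(|\mathrm{Im}\,q|\ge1),\label{eq:decay}
\end{equation}
locally uniformly in $\mathrm{Re}\,q$ and $D$. We now continue $u$ to the right.

Consider the operator
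\[
H_q=\gamma\left\{\partial_\sigma^2-(\sigma-\mu)\partial_\sigma\right\}+Dq^2\sigma^2,\qquad |\mathrm{Re}\,q|<q_c=a^{-1/2}.
\]
Put $\omega=\omega(q)=\sqrt{1-aq^2}$. Conjugation with $e^{(\sigma-\mu)^2/4}$ turns $H_q/\gamma$ into
\[
\partial_\sigma^2-\frac{\omega^2}{4}\left(\sigma-\frac{\mu}{\omega^2}\right)^2+\frac12+\frac{\mu^2(1-\omega^2)}{4\omega^2}.
\]
In the strip we have $\mathrm{Re}\,\omega^2>0$. The operators $-H_q$ therefore come from closed sectorial forms with a common domain, and they form a holomorphic family with compact resolvent (Ref.~\cite{Kato}, Chap.~VII). For real $q$, the orthonormal eigenfunctions and the eigenvalues are those of a harmonic oscillator:
\begin{align}
\phi_n^q&=\omega^{1/4}e^{(\sigma-\mu)^2/4-\zeta^2/4}\frac{\mathrm{He}_n(\zeta)}{\sqrt{n!}},&
\zeta&=\sqrt\omega\left(\sigma-\frac{\mu}{\omega^2}\right),\label{eq:ef}\\
\Lambda_n(q)&=\gamma\,\ell(aq^2)-n\gamma\,\omega(q),&
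\ell(v)&=\frac{1-\sqrt{1-v}}{2}+\frac{\mu^2v}{4(1-v)}.\label{eq:ev}
\end{align}
Here $\mathrm{He}_n$ are the monic Hermite polynomials for the standard normal weight. Note that $\ell(0)=0$, that all other Taylor coefficients of $\ell$ are positive, and that $\ell(v)\to\infty$ as $v\to1$.

For real $q\in(-q_c,0)$, apply It\^o's formula to $|x|^{-q}\varphi(\sigma)$ in the stationary state, with $\varphi$ smooth and compactly supported. This gives
\[
\E\left[X^{-q}\left\{(H_q-q)\varphi+qX^2\varphi\right\}(\sigma_0)\right]=0.
\]
These $\varphi$ form a core of the self-adjoint operator $H_q$. Hence $(q-H_q)u(q)=q\,u(q-2)$, or
\begin{equation}
u(q)=G(q)\,u(q-2),\qquad G(q)=q\,(q-H_q)^{-1}.\label{eq:rec}
\end{equation}

We next locate the poles of $G$. For a unit vector $\varphi$ in the domain of $H_q$,
\[
\mathrm{Im}\left\{\bar q\,(\varphi,(q-H_q)\varphi)\right\}
=-\mathrm{Im}\,q\,\left\{\gamma\|\varphi'\|^2+D|q|^2\|\sigma\varphi\|^2\right\}.
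\]
The last bracket is the quadratic form of the self-adjoint oscillator $-H_{i|q|}$, so it is at least $-\Lambda_0(i|q|)$. Therefore
\[
\|(q-H_q)\varphi\|\ge\frac{\gamma\,|\mathrm{Im}\,q|}{2|q|}\left(\sqrt{1+a|q|^2}-1\right).
\]
Since the resolvent is compact, $G$ is meromorphic in the strip, has only real poles, and is bounded for $|\mathrm{Im}\,q|\ge1$. It is regular at $q=0$, because $\Lambda_0(q)=O(q^2)$.

On $(0,q_c)$, the function $\Lambda_n(q)/q$ has a positive derivative. It increases from $0$ (for $n=0$) or $-\infty$ (for $n\ge1$) to $+\infty$. Thus
\begin{equation}
\Lambda_n(\kappa_n)=\kappa_n\label{eq:kappa}
\end{equation}
has exactly one root in this interval, and $0<\kappa_0<\kappa_1<\cdots<q_c$. Near $\kappa_n$,
\begin{equation}
G(q)\varphi=\frac{r_n\,(\phi_n^{\kappa_n},\varphi)}{\kappa_n-q}\,\phi_n^{\kappa_n}+\text{regular terms},\qquad
r_n=\frac{\kappa_n}{\Lambda_n'(\kappa_n)-1}>0.\label{eq:res}
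\end{equation}
Iterating Eq.~(\ref{eq:rec}) continues $u$ meromorphically to $\mathrm{Re}\,q<q_c$, with poles only among the points $\kappa_n+2j$, $j=0,1,\dots$. The bound (\ref{eq:decay}) carries over, as does continuity in $(q,D)$ away from these points.

\section{Stationary Distribution\label{sec:stat}}

By Eq.~(\ref{eq:decay}), Mellin inversion gives
\begin{equation}
P(x)=\frac{1}{2\pi i}\int_{c-i\infty}^{c+i\infty}x^{q-1}M(q)\,dq\qquad(c<0).\label{eq:inv}
\end{equation}
Thus $P$ is smooth on $(0,\infty)$, is continuous in $D$, and vanishes at infinity. We may move the contour to any $c<q_c$ that avoids the points $\kappa_n+2j$. A polar term $1/(\kappa-q)$ then contributes $x^{\kappa-1}$, and $1/(\kappa-q)^2$ contributes $x^{\kappa-1}\log(1/x)$. The remaining integral is $O(x^{c-1})$, locally uniformly in $D$, and stays so after any number of applications of $x\partial_x$.

Landau's theorem states that the Laplace transform of a positive measure is singular at its abscissa of convergence (Ref.~\cite{Widder}, Chap.~II). We apply it to $(\varphi,u(q))$ with $0\le\varphi\in\mathcal H$. Since there is no pole to the left of $\kappa_0$,
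\begin{equation}
(\varphi,u(q))=\E[\varphi(\sigma_0)X^{-q}]\qquad(q<\kappa_0),\label{eq:landau}
\end{equation}
and this extends by linearity to real $\varphi\in\mathcal H$. By Eqs.~(\ref{eq:rec}) and (\ref{eq:res}), the first polar term of $u$ is
\begin{equation}
\frac{b\,\phi_0^{\kappa_0}}{\kappa_0-q},\qquad b=r_0\,(\phi_0^{\kappa_0},u(\kappa_0-2))>0.\label{eq:b}
\end{equation}
Equation~(\ref{eq:kappa}) gives $\partial\kappa_0/\partial D<0$, and $\kappa_0=1$ exactly when $\gamma\ell(a)=1$. We have proved the following.

\medskip\noindent
\textbf{Result (a).} \emph{For all $\gamma,D,\mu>0$, we have $P(x)\sim Ax^{\kappa_0-1}$ as $x\to0$, with $A=b\,(1,\phi_0^{\kappa_0})>0$. Let $D_c\in(0,\gamma/4)$ be the unique root of}
\begin{equation}
\frac{\gamma}{2}\left(1-\sqrt{1-\frac{4D_c}{\gamma}}\right)+\frac{\mu^2D_c}{1-4D_c/\gamma}=1.\label{eq:thr}
\end{equation}
\emph{The density vanishes at the origin for $D<D_c$ and diverges there for $D>D_c$.}

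\section{The Bimodal-to-Trimodal Transition\label{sec:trans}}

We fix $\mu$. In the first three subsections we set $D=D_c$, so that
\begin{equation}
\kappa_0=1,\qquad \gamma=1/\ell(a).\label{eq:line}
\end{equation}
As $a$ increases from $0$ to $1$, $\gamma$ decreases from $\infty$ to $0$. The density has the finite limit $A$ at the origin, and we ask whether it rises or falls from that value.

The second pole of $M$ is at $\min(\kappa_1,3)$. For $a<1/9$, that is, for $q_c>3$, define
\begin{equation}
\nu(a)=\frac{\Lambda_0(3)-3}{\gamma\,\omega(3)}=\frac{\ell(9a)-3\ell(a)}{\sqrt{1-9a}}.\label{eq:nu}
\end{equation}
This function increases strictly from $0$ to $\infty$. Let $\nu(a_1)=1$ and $\gamma_1=1/\ell(a_1)$. We have $\Lambda_1(3)-3=\gamma\omega(3)(\nu-1)$ for $a<1/9$, and $\kappa_1<q_c\le3$ otherwise. Hence $\kappa_1-3$ has the sign of $\gamma-\gamma_1$. From $\ell(9a)>9\ell(a)$ and $a_1<1/9$ we also get
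\begin{equation}
\gamma_1>\max\{6,\ 1/\ell(1/9)\}.\label{eq:g1}
\end{equation}

\subsection{The case $\gamma<\gamma_1$}

Here $1<\kappa_1<3$. By Eqs.~(\ref{eq:rec}), (\ref{eq:res}) and (\ref{eq:landau}), the second term of $P$ is $A'x^{\kappa_1-1}$, with
\[
A'=r_1\,\E[\phi_1^{\kappa_1}(\sigma_0)]\;\E[\phi_1^{\kappa_1}(\sigma_0)X^{2-\kappa_1}].
\]
The last factor involves the unknown stationary law and an eigenfunction that changes sign. Its sign can nevertheless be found. In Appendix~\ref{app:sign} we prove that, when $\kappa_0=1$,
\begin{equation}
\E[\phi_1^q(\sigma_0)X^k]<0\qquad(1<q<q_c,\ -1<k<1).\label{eq:sign}
\end{equation}
Taking $q=\kappa_1$, with $k=0$ and $k=2-\kappa_1$, we obtain $A'>0$.

\subsection{The case $\gamma>\gamma_1$}

Now $0<\nu<1$. By Eqs.~(\ref{eq:rec}) and (\ref{eq:b}), the second term of $P$ is $A'x^2$, with
\begin{equation}
A'=b\,(1,G(3)\phi_0^1)=\frac{3b}{\gamma\,\omega(3)}\sum_{n=0}^\infty\frac{c_n}{n-\nu},\qquad
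c_n=(1,\phi_n^3)(\phi_n^3,\phi_0^1).\label{eq:sum}
\end{equation}
Here $c_0>0$, and $\sum|c_n|\le1$ by the Cauchy--Schwarz inequality. Put
\[
w_0=\sqrt{1-9a},\qquad w_1=\sqrt{\frac{1-9a}{1-a}},\qquad \rho=\frac{(1-w_0)(1-w_1)}{(1+w_0)(1+w_1)}.
\]
Appendix~\ref{app:K} shows that $K(y)=\sum_n(c_n/c_0)y^n$ equals
\begin{equation}
K(y)=\frac{1}{\sqrt{1-\rho y^2}}\exp\left[\frac{\mu^2\rho y}{1-\rho y^2}\cdot
\frac{1-y+w_0+w_1+w_0w_1+y(w_0^2+w_1^2)/2}{w_0^3}\right].\label{eq:K}
\end{equation}
Writing $1/(n-\nu)=\int_0^1y^{n-\nu-1}dy$ for $n\ge1$, we obtain
\begin{equation}
A'=\frac{3b\,c_0}{\gamma w_0\nu}\{S(a)-1\},\qquad S(a)=\nu\int_0^1\frac{K(y)-1}{y^{1+\nu}}\,dy.\label{eq:S}
\end{equation}

The function $S$ is strictly increasing. Indeed, as $a$ increases, $w_0$ and $w_1$ decrease, while $\rho$ and $w_1/w_0$ increase. Each term of the last fraction in Eq.~(\ref{eq:K}) is a nonnegative constant times a negative power of $w_0$ times a nonnegative power of $w_1/w_0$, if $1-y$ is counted as one term. Hence $K(y)-1$ is positive and increasing in $a$ for $0<y\le1$. The factor $\nu y^{-1-\nu}$ is also increasing.

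As $a\to0$, we have $\nu\to0$ and $K(y)-1=O(y)$ uniformly, so $S\to0$. As $a\to a_1$, we have $\nu\to1$ while $K'(0)$ stays positive, so $S\to\infty$. There is therefore a unique $a_*\in(0,a_1)$ such that
\begin{equation}
S(a_*)=1,\qquad\text{and we set}\quad \gamma_*=1/\ell(a_*)>\gamma_1.\label{eq:star}
\end{equation}
We conclude that $A'>0$ for $\gamma_1<\gamma<\gamma_*$ and $A'<0$ for $\gamma>\gamma_*$.

\subsection{The case $\gamma=\gamma_1$}

The two poles coincide, and the leading polar term of $M$ at $q=3$ is $r_1b\,c_1/(3-q)^2$. Since $c_1=c_0K'(0)>0$, the density again rises from the origin:
\begin{equation}
P(x)=A+r_1b\,c_1\,x^2\log(1/x)+O(x^2).\label{eq:log}
\end{equation}

\subsection{Crossing the threshold}

We now fix $\gamma\ne\gamma_1,\gamma_*$ and let $D$ vary near $D_c$. Put $\lambda=\min(\kappa_1,\kappa_0+2)$, and move the contour in Eq.~(\ref{eq:inv}) to a fixed $c$ slightly larger than $\lambda(D_c)$. The coefficients $A$ and $A'$ of the two simple poles are contour integrals of $M$, so they are continuous in $D$. Differentiation gives
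\[
\Psi(x)\equiv x^{2-\kappa_0}P'(x)=(\kappa_0-1)A+(\lambda-1)A'x^{\lambda-\kappa_0}+O(x^{c-\kappa_0}).
\]
This expansion is uniform in $D$ and can be differentiated again. Hence there is a $\delta>0$ such that, for all $D$ near $D_c$, both $\Psi'$ on $(0,\delta]$ and $\Psi(\delta)$ have the sign of $A'$.

It follows that $\Psi$ has exactly one zero $x_0\in(0,\delta]$ if $(\kappa_0-1)A'<0$, and none otherwise. As $D\to D_c$, this zero satisfies
\[
x_0^{\lambda-\kappa_0}\sim\frac{(1-\kappa_0)A}{(\lambda-1)A'}.
\]
The exponents are smooth in $D$, and $\partial\kappa_0/\partial D<0$. Thus $x_0\sim C|D-D_c|^{\beta}$ with $C>0$ and $\beta=1/(\lambda(D_c)-1)$.

Finally, let $\gamma<\gamma_*$, now allowing $\gamma=\gamma_1$ by Eq.~(\ref{eq:log}). At $D=D_c$ there are points $0<x_1<x_2$ with $P(x_1)<P(x_2)$. This inequality persists for $D$ near $D_c$. Because $P$ vanishes at infinity, it has a local maximum in $(x_1,\infty)$. Together with Result (a), this proves our main result.

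\medskip\noindent
\textbf{Result (b).} \emph{Fix $\mu>0$, and define $6<\gamma_1<\gamma_*<\infty$ by Eqs.~(\ref{eq:nu}) and (\ref{eq:star}).}

\emph{(i) Let $\gamma<\gamma_*$. Two side peaks stay a positive distance from the origin as $D$ crosses $D_c$. For all $D$ in an interval $(D_c,D_c+\eta)$, $\eta>0$, they coexist with a divergent central peak. If $\gamma\ne\gamma_1$, the minima adjacent to the central peak lie at $\pm x_0$, where}
\begin{equation}
x_0\sim C(D-D_c)^\beta,\qquad
\beta=\begin{cases}1/(\kappa_1(D_c)-1),&\gamma<\gamma_1,\\ 1/2,&\gamma_1<\gamma<\gamma_*.\end{cases}\label{eq:beta}
\end{equation}

\emph{(ii) Let $\gamma>\gamma_*$. For $D$ slightly below $D_c$, the two innermost peaks lie at $\pm x_0$ with $x_0\sim C(D_c-D)^{1/2}$, and they merge at $D_c$. For $D$ slightly above $D_c$, $P$ is strictly decreasing on an interval $(0,\delta]$ independent of $D$.}

\medskip
As $\gamma\to0$ along the threshold, $q_c\to1$ and hence $\kappa_1\to1$. The exponent $\beta$ therefore takes every value in $[1/2,\infty)$. Note also that case (i) includes all $\gamma\le6$, however small the relative fluctuation $D_s/\alpha^2$ is.

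\section{Discussion\label{sec:disc}}

\subsection{Relation to the higher-order Fokker--Planck equation}

For Eq.~(\ref{eq:model}), the stationary HFPE of Ref.~\cite{HA} can be written as
\[
\{h(x\partial_x)+x^2\}\,xP=0,\qquad h(q)=Qq+\frac{R}{\gamma}q^3-1.
\]
Equation~(\ref{eq:ev}) gives $\Lambda_0(q)=Qq^2+(R/\gamma)q^4+\cdots$, where all omitted terms are positive. Thus $h=0$ is a truncation of Eq.~(\ref{eq:kappa}) for $n=0$, and the HFPE always overestimates $D_c$.

The cubic $h$ has one real root $\tilde\kappa>0$. The other two roots have real part $-\tilde\kappa/2$. Up to a factor, the only solution integrable at the origin is therefore the Frobenius series
\[
x^{\tilde\kappa-1}\left\{1-\frac{x^2}{h(\tilde\kappa+2)}+O(x^4)\right\}.
\]
Since $h(\tilde\kappa+2)>0$, its second coefficient is negative for all parameters. Near the origin, the HFPE thus always predicts case (ii), which is incorrect for every $\gamma<\gamma_*$. It has no counterpart of the exponent $\kappa_1$.

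The first-order formula of Ref.~\cite{HA} replaces this coefficient by its linearization in $\varepsilon=R/(\gamma Q)$,
\[
-\frac{1}{2Q}+\varepsilon\,\frac{4Q^2+6Q+3}{2Q^3}.
\]
For the trimodal example of that paper ($Q=0.925$, $\varepsilon=0.106$), this is about $+0.26$. The positive sign there comes from the linearization. Result (b) shows that the phenomenon is nevertheless real, and identifies its source.

Figures 4(b) and 4(c) of Ref.~\cite{HA} have $(\gamma,D,\mu^2)=(20,\,0.8,\,0.2)$ and approximately $(9,\,0.912,\,0.0148)$. Substitution in Eq.~(\ref{eq:ev}) gives $\Lambda_0(1)\simeq1.025$ and $1.052$. In both cases the true density diverges at the origin, whereas the first-order formula tends to zero there because $Q<1$.

Moreover, Eq.~(\ref{eq:g1}) gives $\gamma_1>28$ for both values of $\mu$, so both examples belong to case (i). Figure 4(b) was presented as a bimodal-to-unimodal transition. At its values of $\gamma$ and $\mu$, increasing $D$ through the threshold in fact first produces at least three peaks.

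\subsection{Slow fluctuations and five peaks}

\noindent
\textbf{Result (c).} \emph{Fix $Q_0=D_x\alpha^2=D\mu^2\in(0,1)$. For every sufficiently large $\mu$, there is a $\gamma_0>0$ such that the density has at least five peaks for all $\gamma<\gamma_0$.}

\medskip
To prove this, write $\sigma_t=\tilde\sigma_{\gamma t}$, where $\tilde\sigma$ has unit relaxation rate. As $\gamma\to0$, we have $\tau_t\to2D\sigma_0^2t$. By continuity and the ergodic theorem, $\tau_t/t$ is almost surely bounded, uniformly in $t$ and $\gamma$. Dominated convergence in Eq.~(\ref{eq:rep}) then shows that $X$ converges in law to the superstatistical mixture \cite{BC}
\[
\bar P(x)=\E[\,p_{D\sigma_0^2}(x)\,].
\]

The density $p_{Q_0}$ has a strict maximum at $\sqrt{1-Q_0}<1$. Choose disjoint intervals $J_1<J_2<J_3$ in $(0,1)$, away from $1$, such that its average on $J_2$ exceeds its averages on $J_1$ and $J_3$. As $\mu\to\infty$, $D\sigma_0^2\to Q_0$ in probability. Hence $\bar P$ satisfies the same inequalities for large $\mu$, and we fix such a $\mu$.

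Stirling's formula gives $p_Q(1)\sim(\pi Q)^{-1/2}$ as $Q\to0$. Since $\E|\sigma_0|^{-1}=\infty$, Fatou's lemma gives $\bar P(x)\to\infty$ as $x\to1$. So there is an interval $J_4>J_3$ around $1$ on which the average of $\bar P$ exceeds that on $J_3$.

These strict inequalities between averages hold for $P$ when $\gamma$ is small. Thus there are points $x_i\in J_i$ with $P(x_1)<P(x_2)>P(x_3)<P(x_4)$, and $P$ has two local maxima on $(0,\infty)$. For $\gamma\le4D$ we also have $\kappa_0<q_c\le1$, so the origin is a fifth peak.

\section{Concluding Remarks\label{sec:concl}}

We have proved the bimodal-to-trimodal transition under SIN and found its threshold, its critical exponent, and the rate $\gamma_*$ at which it ends. Table~\ref{tab} compares these results with the approximate descriptions.

\begin{table}[h]
\caption{Behavior near the origin in the three descriptions.\label{tab}}
\begin{tabular}{|c|c|c|c|}
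\hline
 & $\gamma\to\infty$ & HFPE & exact\\
\hline\hline
threshold & $Q=1$ & $Q+R/\gamma=1$ & Eq.~(\ref{eq:thr})\\
\hline
second term at threshold & $x^2$ & $x^2$ & $x^{\min(\kappa_1-1,\,2)}$ \ ($\gamma\ne\gamma_1,\gamma_*$)\\
\hline
its sign & negative & negative & sign of $\gamma_*-\gamma$\\
\hline
\end{tabular}
\end{table}

Unlike the HFPE, our analysis is specific to Eq.~(\ref{eq:model}). It does not cover the degenerate cases $\alpha=0$ and $\gamma=\gamma_*$, and it does not estimate the width $\eta$ of the trimodal window. The count of critical points is exact near the origin, but elsewhere we have only lower bounds on the number of peaks. Result (c) shows that three is not a general upper bound.

\appendix

\section{Decay of the Mellin Transform\label{app:decay}}

We prove Eq.~(\ref{eq:decay}) for $\mathrm{Re}\,q\le0$ by Gaussian integration by parts in one variable, as in Malliavin calculus. For $j=1,2$, let $T_j=\min(j,\inf\{t:\tau_t=j\})$. Put
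\[
\theta=\tau_{T_1}=\min(1,\tau_1),\qquad V=2D\sup_{[0,2]}\sigma_t^2,\qquad W^*=\sup_{[0,2]}|W|.
\]
Either $T_2=2$ or $\tau_{T_2}-\tau_{T_1}\ge1$, so $T_2-T_1\ge\min(1,1/V)$. Split the integral in Eq.~(\ref{eq:rep}) at $T_1$, as $I=I_-+I_+$. Then
\begin{equation}
I_-\le2e^{2W^*},\qquad I_+\ge2\min(1,1/V)\,e^{-4-2W^*}.\label{eq:lower}
\end{equation}
Both $V$ and $e^{W^*}$ have all moments, and hence so do $X$ and $I/I_+$.

The variable $1/\theta$ also has all moments. By Bessel's inequality, $\tau_1/(2D)$ is at least the sum of squares of any $n$ Fourier coefficients of $\sigma$ on $[0,1]$. These form a nondegenerate Gaussian vector, so $\mathrm{Prob}(\tau_1<v)=O(v^{n/2})$ for every $n$.

Given the path $\sigma$, write $W(v)=Z\min(v,\theta)/\sqrt\theta+\tilde W(v)$. Here $Z=W(\theta)/\sqrt\theta$ is standard normal and independent of $\tilde W$. Regard $z=\log X$ as a function of $Z$. Then $z'$ is the mean of $\min(\tau_t,\theta)/\sqrt\theta\in[0,1]$ under the probability weight in $t$ proportional to the integrand of $I$. In particular,
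\[
\sqrt\theta\,I_+/I\le z'\le1,
\]
so $1/z'$ has all moments. The higher derivatives of $z$ are constant multiples of cumulants of the same bounded quantity, so they are bounded.

Set $Y_0=1$ and $Y_{N+1}=ZY_N/z'-(Y_N/z')'$. Each $Y_N$ is a polynomial in $Z$, $1/z'$ and higher derivatives of $z$, and so has all moments. Integrating by parts $N$ times in $Z$ gives
\[
u(q)=(-q)^{-N}\,\E[X^{-q}Y_N\mid\sigma_0].
\]
There are no boundary terms, because $e^{z}$ and $1/z'$ grow at most exponentially in $Z$ for fixed $\sigma$ and $\tilde W$. This proves Eq.~(\ref{eq:decay}).

All the moment bounds are locally uniform in $D$. By dominated convergence, $I$ is almost surely continuous in $D$. Together these facts give the continuity of $u$ in $(q,D)$.

\section{Proof of the Correlation Inequality\label{app:sign}}

We prove Eq.~(\ref{eq:sign}). Fix $q\in(1,q_c)$ and $k\in(-1,1)$, and write $\omega=\omega(q)$ and $\phi_n=\phi_n^q(\sigma_0)$.

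\emph{Discretization.} Define $I_N$ and $X_N=I_N^{-1/2}$ by Eq.~(\ref{eq:rep}), with $\tau$ evaluated at $\min(N,\lfloor Nt\rfloor/N)$ instead of $t$. Then $X_N\to X$ almost surely. We claim that, for some $p>1$,
\begin{equation}
\E\Big[\varphi(\sigma_0)\sup_NX_N^{kp}\Big]<\infty\qquad(0\le\varphi\in\mathcal H).\label{eq:dom}
\end{equation}
For $k\ge0$, this holds because $I_N$ obeys the lower bound for $I_+$ in Eq.~(\ref{eq:lower}). For $k<0$, choose $p$ so that $v=|k|p<1$. Subadditivity of the power $v/2$ gives
\[
\sup_NI_N^{v/2}\le2\sum_{j\ge0}e^{-vj}\sup_{t\le j+1}e^{-vW(\tau_t)}.
\]
By the reflection principle and the Feynman--Kac formula,
\[
\E\Big[\varphi(\sigma_0)\sup_{t\le T}e^{-vW(\tau_t)}\Big]
\le2\,\E\big[\varphi(\sigma_0)e^{v^2\tau_T/2}\big]=2(\varphi,e^{TH_v}1)\le2\|\varphi\|e^{T\Lambda_0(v)}.
\]
Since $v<1=\kappa_0$, we have $\Lambda_0(v)<v$, and Eq.~(\ref{eq:dom}) follows.

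\emph{Dependence on the intensity.} Let $F$ be the conditional expectation of $X_N^k$ given the path $\sigma$. It is a smooth function of the finitely many variances $\Delta_i=\tau_{i/N}-\tau_{(i-1)/N}$. Let $w\in[0,1]$ be the fraction of $I_N$ that comes from $t\ge i/N$. The first derivatives of $\log X_N$ and $w$ with respect to the $i$th increment of $W$ are $w$ and $-2w(1-w)$. The second derivative of $X_N^k$ is therefore
\[
X_N^k\{k^2w^2-2kw(1-w)\}.
\]
The bracket has modulus at most $w^2+2w(1-w)\le1$. The heat equation then gives $|\partial F/\partial\Delta_i|\le F/2$.

Let $\partial_e$ denote the derivative under a shift of the path $\sigma$ in the direction $e_t=e^{-\gamma\omega t}$. By the chain rule,
\begin{equation}
\partial_eF=2DF\int_0^\infty j_t\,\sigma_t\,e_t\,dt,\qquad|j_t|\le1,\label{eq:dF}
\end{equation}
where $F$ and $j_t$ depend only on the path $|\sigma|$.

\emph{Integration by parts.} Define the centered Gaussian variable
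\[
L=\frac{1+\omega}{2}(\sigma_0-\mu)+2Dq^2\int_0^\infty e_t(\sigma_t-\mu)\,dt.
\]
We have $2Dq^2=\gamma(1-\omega^2)/2$ and
\[
\int_0^\infty e^{-\gamma|t-t'|}e_{t'}\,dt'=\frac{2e_t}{\gamma(1-\omega^2)}-\frac{e^{-\gamma t}}{\gamma(1-\omega)},
\]
so $\mathrm{Cov}(L,\sigma_t)=e_t$. Hence $\E[L\phi_0F]=\E[\partial_e(\phi_0F)]$. All terms are integrable by Eq.~(\ref{eq:dom}) and H\"older's inequality with weight $\phi_0$. We insert Eq.~(\ref{eq:dF}) and
\[
\frac{\partial_e\phi_0}{\phi_0}=\frac{\sigma_0-\mu}{2}-\frac{\omega}{2}\left(\sigma_0-\frac{\mu}{\omega^2}\right).
\]
The terms that contain no integral of $\sigma_t$ add up to $\omega(\sigma_0-\mu/\omega^2)\phi_0F=\sqrt\omega\,\phi_1F$. We obtain
\begin{equation}
\sqrt\omega\,\E[\phi_1X_N^k]=-2D\int_0^\infty e_t\,\E[F\,(q^2-j_t)\,\chi_t]\,dt,\qquad
\chi_t=\E\big[\phi_0\,\sigma_t\,\big|\,|\sigma|\big].\label{eq:ibp}
\end{equation}

\emph{Positivity of $\chi_t$.} This step is Griffiths' first inequality for an Ising chain \cite{Griffiths}. Take finitely many times $0=t_0<\dots<t_n$, including $t$. The joint density of the values $\sigma_{t_i}$, multiplied by $\phi_0$, is a positive function of the $|\sigma_{t_i}|$ times
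\[
\exp\Big(\sum_iJ_i\sigma_{t_i}\sigma_{t_{i+1}}+\sum_ih_i\sigma_{t_i}\Big).
\]
A transition with correlation $c=e^{-\gamma(t_{i+1}-t_i)}$ has $J_i=c/(1-c^2)>0$. It adds $\mu/(1+c)>\mu/2$ to $h_{i+1}$ and subtracts $\mu c/(1+c)<\mu/2$ from $h_i$. The initial density and $\phi_0$ together add $\mu(1+1/\omega)/2>\mu$ to $h_0$. Thus all $h_i>0$.

Multiply by $\sigma_t$, expand the exponential, and sum over the signs of the $\sigma_{t_i}$. Every surviving term is nonnegative. Passing to a dense set of times by martingale convergence gives $\chi_t\ge0$.

Under the weight $\phi_0$, the mean of $\sigma_0$ is $\mu/\omega$, and that of $\sigma_t$ lies between $\mu$ and $\mu/\omega$. Hence $\E\chi_t>0$.

\emph{Conclusion.} In Eq.~(\ref{eq:ibp}) we use $q^2-j_t\ge q^2-1>0$. We then let $N\to\infty$, using Eq.~(\ref{eq:dom}) on the left and Fatou's lemma on the right. This gives
\[
\sqrt\omega\,\E[\phi_1X^k]\le-2D(q^2-1)\int_0^\infty e_t\,\E[X^k\chi_t]\,dt<0.
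\]

\section{Derivation of the Generating Function\label{app:K}}

Note that $\phi_0^0=1$ and $w_p=\omega(3)/\omega(p)$ for $p=0,1$. Let $\zeta$ be the variable of Eq.~(\ref{eq:ef}) at $q=3$. The law of $\sigma_0$ weighted by $\phi_0^3\phi_0^p$ has a density proportional to
\[
\exp\left[-\frac{\zeta^2}{4}-\frac{\{\zeta+\mu w_0^{-3/2}(1-w_p^2)\}^2}{4w_p}\right].
\]
Under this law, $\zeta$ is normal with mean $-m_p$ and variance $1-\rho_p$, where
\[
m_p=\mu w_0^{-3/2}(1-w_p),\qquad\rho_p=\frac{1-w_p}{1+w_p},\qquad \rho_0\rho_1=\rho.
\]
The identity $\sum_n\mathrm{He}_n(\zeta)t^n/n!=e^{t\zeta-t^2/2}$ then gives
\[
\frac{(\phi_n^3,\phi_0^p)}{(\phi_0^3,\phi_0^p)}=\frac{\E[U_p^n]}{\sqrt{n!}},\qquad U_p=-m_p+i\sqrt{\rho_p}\,Z_p,
\]
with $Z_0$ and $Z_1$ independent standard normal variables. For small $|y|$, two Gaussian integrations yield
\[
K(y)=\E[e^{yU_0U_1}]=\frac{1}{\sqrt{1-\rho y^2}}
\exp\left[\frac{m_0m_1y-(\rho_0m_1^2+\rho_1m_0^2)y^2/2}{1-\rho y^2}\right].
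\]
Because $\sum|c_n|<\infty$ and $\rho<1$, this formula for $K$ holds for all $|y|\le1$. Finally,
\[
m_0m_1=\frac{\mu^2\rho}{w_0^3}(1+w_0)(1+w_1),\qquad
\rho_0m_1^2+\rho_1m_0^2=\frac{\mu^2\rho}{w_0^3}(2-w_0^2-w_1^2),
\]
which gives Eq.~(\ref{eq:K}).

\end{document}
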